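\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[The largest number of conjugacy classes]{The largest number of conjugacy classes of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the largest number of conjugacy classes of a permutation group of degree $n$, and all groups which attain it. We do the same for transitive groups of every sufficiently large degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $k(G)$ denote the number of conjugacy classes of a finite group $G$. Upper bounds for $k(G)$ are needed in representation theory, notably around the $k(GV)$ problem, and inductive proofs of such bounds tend to lead to permutation groups. This paper is about the best possible bounds for a permutation group in terms of its degree $n$.

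The bound $k(G)\le 5^{n-1}$ is due to Kov\'acs and Robinson \cite{KR}. It was lowered to $2^{n-1}$ by Liebeck and Pyber \cite{LP}, to $3^{(n-1)/2}$ for $n\ge3$ by Mar\'oti \cite{Ma}, and to $5^{(n-1)/3}$ for $n\ge4$ by Garonzi and Mar\'oti \cite{GM}. In the other direction, a Young subgroup $S_{n_1}\times\cdots\times S_{n_s}$ has $p(n_1)\cdots p(n_s)$ classes, where $p$ is the partition function. Bessenrodt and Ono \cite{BO} found the largest value $f(n)$ of this product subject to $n_1+\cdots+n_s=n$. It is $p(n)$ for $n\le7$, and for $n\ge8$ it is
\[
f(n)=\begin{cases}
5^{n/4}&\text{if } n\equiv0\pmod4,\\
7\cdot5^{(n-5)/4}&\text{if } n\equiv1\pmod4,\\
11\cdot5^{(n-6)/4}&\text{if } n\equiv2\pmod4,\\
77\cdot5^{(n-11)/4}&\text{if } n\equiv3\pmod4.
\end{cases}
\]
They also found the partitions which attain $f(n)$; we call these \emph{optimal}. They are $(n)$ for $n\le7$, together with $(4,3)$, and for $n\ge8$ they are $(4,\dots,4)$, $(5,4,\dots,4)$, $(6,4,\dots,4)$ and $(6,5,4,\dots,4)$ respectively.

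Our first theorem says that no permutation group does better. Call a transitive group of degree $d$ \emph{standard} if it is $S_d$, or $A_3$ with $d=3$, or $D_8$ with $d=4$. Such a group has $p(d)$ classes.

\begin{thm}\label{main}
If $G$ is a permutation group of degree $n$, then $k(G)\le f(n)$. Equality holds if and only if the orbit lengths of $G$ form an optimal partition and $G$ is a direct product of standard groups, one on each orbit.
\end{thm}

For $n\ge8$ the extremal groups are intransitive. Pyber observed (see \cite{KR}, \cite{GM}) that the transitive groups $D_8\wr C_{n/4}$ nevertheless have at least $(4/n)5^{n/4}$ classes. Class numbers of full wreath products were studied by Garzoni and Gill \cite{GG} for regular top groups, and by Hung, Mar\'oti and Mart\'inez Madrid \cite{HMM} for semiprimitive ones. We show that Pyber's construction is optimal among all transitive groups, once the block size is adapted to $n$. For $n\ge2$ let $d(n)$ be the first term dividing $n$ in the sequence
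\[
4,\ 6,\ 5,\ 7,\ 9,\ 3,\ 11,\ 13,\ 2,\ 17,\ 19,\ 23,\ \dots,
\]
which continues with the remaining primes in increasing order.

\begin{thm}\label{trans}
Let $n$ be sufficiently large, and put $d=d(n)$ and $m=n/d$. A transitive group $G$ of degree $n$ satisfies $k(G)\ge p(d)^m/m$ if and only if $G=X\wr R$ with $X$ standard of degree $d$ and $R$ regular of degree $m$. The largest number of conjugacy classes of a transitive group of degree $n$ is
\[
\max_{|R|=m}\ \frac1m\sum_{g,h\in R,\ gh=hg}p(d)^{m/|\langle g,h\rangle|}=(1+o(1))\,\frac dn\,p(d)^{n/d}.
\]
\end{thm}

In particular $k(G)\le(4+o(1))5^{n/4}/n$ for all transitive groups. We have not computed how large $n$ must be in Theorem \ref{trans}. Some restriction is necessary, since $S_6\wr C_{24}$ violates the first assertion for $n=144$.

Both theorems rest on a bound valid in all degrees (Theorem \ref{chain}): a transitive group $G$ of degree $n$ has a block of some size $d$ with $k(G)\le p(d)^{n/d}$. It follows that every permutation group normalizes a Young subgroup with at least as many classes as itself (Corollary \ref{young}). As in \cite[Theorem 4.1]{GM}, we climb a chain of block systems and filter the kernels block by block. In \cite{GM} each step costs a factor. We avoid this loss by also carrying along a bound for the number of classes fixed by an element which permutes several blocks cyclically. The information needed on primitive groups is in Section \ref{sectionprimitive}. It depends, through the results quoted there, on the classification of finite simple groups and on published computations.

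\section{Preliminaries}

We begin with standard inequalities; see Gallagher \cite{Ga}.

\begin{lem}\label{ineq}
Let $H\le G$ and $N\unlhd G$.
\begin{enumerate}
\item $k(H)/|G:H|\le k(G)\le|G:H|k(H)$, and so $k(H)^2\le|G|k(G)$.
\item $k(G)\le k(N)k(G/N)$, and equality implies that $G$ fixes every class of $N$.
\item $k(G)\le\sum_\theta k(G_\theta/N)$, where $\theta$ runs over representatives of the $G$-orbits on $\mathrm{Irr}(N)$ and $G_\theta$ is the stabilizer of $\theta$.
\end{enumerate}
\end{lem}

We need a version of (2) for cosets, proved by the usual count of commuting pairs. If $x$ and $y$ normalize a subgroup $N$ of a finite group, put
\[
F(N;x,y)=\frac{|\{(u,v)\in Nx\times Ny: uv=vu\}|}{|N|},\qquad k(N,x)=F(N;x,1).
\]
Summing over $u$ shows that $k(N,x)$ is the average of $|C_N(u)|$ over $Nx$, hence the number of orbits of $N$ on $Nx$ under conjugation. Summing over $v$ shows that it is the number of $x$-invariant classes of $N$.

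\begin{lem}\label{pairs}
\begin{enumerate}
\item $F(N;x,y)\le\min\{k(N,x),k(N,y)\}\le k(N)$.
\item If $N\unlhd G$, then $k(G)=|G:N|^{-1}\sum F(N;x,y)$, summed over the commuting pairs $(Nx,Ny)$ of $G/N$.
\item If $\pi$ is a homomorphism defined on $\langle N,x,y\rangle$ and $M=N\cap\ker\pi$, then
\[
F(N;x,y)\le F(\pi N;\pi x,\pi y)\max_{u\in Nx,\,v\in Ny}F(M;u,v).
\]
In particular $k(N,x)\le k(\pi N,\pi x)\max_{u\in Nx}k(M,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $Ny$ commuting with $u$, if there are any, form a coset of $C_N(u)$. This gives (1). Part (2) counts the commuting pairs of $G$. For (3), a commuting pair $(u,v)$ maps to a commuting pair, and the pairs in $Nx\times Ny$ with the same image form the set $Mu\times Mv$.
\end{proof}

Let $X$ be a permutation group. The wreath product $X\wr S_m$ acts on $m$ copies of the domain of $X$, which we call \emph{cells}. A subgroup of $X\wr S_m$ is \emph{admissible} if the stabilizer in it of each cell induces a subnormal subgroup of $X$ on that cell. This property passes to subnormal subgroups and to restrictions to invariant sets of cells. Define
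\[
w_\ell(X)=\max k(N,x),
\]
where $N\le X^\ell$ is admissible and $x\in X\wr S_\ell$ normalizes $N$ and induces an $\ell$-cycle on the cells. Thus $w_1(X)$ is the largest class number of a subnormal subgroup of $X$. Taking kernels on the cells one after another shows that an admissible subgroup of $X^m$ has at most $w_1(X)^m$ classes. In particular $w_\ell(X)\le w_1(X)^\ell$.

For a permutation $g$, let $w_X(g)$ be the product of the numbers $w_\ell(X)$ over the cycles of $g$, where $\ell$ is the length of the cycle. Fixed points count as cycles.

\begin{lem}\label{count}
Let $Y\le X\wr S_m$ be admissible, with image $T$ in $S_m$.
\begin{enumerate}
\item For each commuting pair $g,h\in T$ choose a partition of $\{1,\dots,m\}$ into $\langle g,h\rangle$-invariant sets $I$. Then
\[
k(Y)\le\frac1{|T|}\sum_{gh=hg}\ \prod_I\min\{w_X(g|_I),w_X(h|_I)\}.
\]
\item $w_\ell(Y)\le w_\ell(T)\max_g w_X(g)$, where $g$ runs over the permutations of $\ell m$ points all of whose cycle lengths are divisible by $\ell$.
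\end{enumerate}
\end{lem}

\begin{proof}
Let $B\le X^m$ be admissible and normalized by $x\in X\wr S_m$, and let $g$ be the image of $x$ in $S_m$. Restricting to the cycles of $g$ in turn and using Lemma \ref{pairs}(3) gives $k(B,x)\le w_X(g)$. For (1), take $B=Y\cap X^m$ in Lemma \ref{pairs}(2), restrict in the same way to the sets $I$, and apply Lemma \ref{pairs}(1) and the bound just obtained to each factor. For (2), apply Lemma \ref{pairs}(3) to the map $Y\wr S_\ell\to T\wr S_\ell$. An admissible subgroup of $Y^\ell$ has admissible image in $T^\ell$ and meets $X^{\ell m}$ in an admissible subgroup.
\end{proof}

Unless a partition is specified, we use (1) with a single set $I$. The \emph{index} $\ind g$ of $g\in S_m$ is $m$ minus the number of cycles of $g$. It is the least number of transpositions with product $g$, and it is at least half the number of points moved. We write $\mu(g,h)=\max\{\ind g,\ind h\}$. If $Q\ge1$ and $w_\ell(X)\le Q^{1-\ell}K^\ell$ for all $\ell\ge1$, then (1) gives
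\begin{equation}\label{basic}
k(Y)\le\frac{K^m}{|T|}\sum_{gh=hg}Q^{-\mu(g,h)}.
\end{equation}

Finally we turn to the partition function. We use its tabulated values and the bounds $e^{2.5\sqrt j}/(13j)<p(j)<e^{\pi\sqrt{2j/3}}$ (see \cite[Lemma 2.3]{GM}) without comment.

\begin{lem}\label{phi}
The numbers $\phi_j=j^{-1}\log p(j)$ are strictly decreasing for $j\ge6$, and
\[
\phi_4>\phi_6>\phi_5>\phi_7,\qquad\phi_{10}>\phi_3>\phi_{11},\qquad\phi_{14}>\phi_2>\phi_{15}.
\]
Hence $p(j)\le5^{j/4}<(3/2)^j$. There is an absolute constant $c>0$ such that $\phi_{d(n)}-\phi_j\ge c\,d(n)^{-3/2}$ for every divisor $j\ne d(n)$ of $n$.
\end{lem}

\begin{proof}
The inequalities with $j\le26$ are read from a table. For $j\ge26$ we have $p(j+1)/p(j)<p(j)/p(j-1)$ by \cite{DP}, so $\phi_j<\phi_{j-1}$ implies $\phi_{j+1}<\phi_j$. The resulting order shows that $d(n)$ is the unique divisor $j$ of $n$ which maximizes $\phi_j$. Rademacher's formula \cite{Ra} gives
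\[
\log p(j)=\pi\sqrt{2j/3}-\log(4\sqrt3j)+c_1j^{-1/2}+O(j^{-1})
\]
for a constant $c_1$. Thus $\phi_j-\phi_{j+1}\sim\pi/\sqrt{6j^3}$, and the last assertion follows.
\end{proof}

\section{Primitive groups}\label{sectionprimitive}

Throughout this section $P$ is a primitive group of degree $m\ge2$, $T$ is a nontrivial subnormal subgroup of $P$, and $\iota$ is the least index of a nonidentity element of $P$. Call $P$ \emph{large} if $A_r^l\le P\le S_r\wr S_l$, acting on $l$-tuples of $s$-subsets, where $r\ge5$, $l\ge1$ and $1\le s<r/2$. We quote the following results.

\begin{itemize}
\item[(F1)] A permutation group of degree $n\ge4$ has at most $5^{(n-1)/3}$ classes. We have $k(H)\le p(m)$ for every subnormal subgroup $H$ of $P$, and for every subgroup $H$ if $A_m\not\le P$. A completely reducible subgroup of $GL_e(2)$ with $e\le6$ has fewer than $2^e$ classes. See \cite[Theorem 1.1, Corollary 3.2, Theorem 3.1 and its proof]{GM}.
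\item[(F2)] Suppose that $P$ is neither affine nor large. Then $\iota\ge3m/14$. Moreover $\iota\ge m/4$ if $P$ is of diagonal type or has socle $PSL_e(q)$ acting on projective points. See \cite[Theorem 7]{BG}.
\item[(F3)] If $P$ is almost simple and $k(P)\ge m/2$, then $P$ is large, or $PSL_e(q)\le P\le P\Gamma L_e(q)$ acts on projective points, or $P$ is in \cite[Table 1]{GG}. See \cite[Theorem 1.2]{GG}. In all these cases the socle is primitive. The table consists of $PSL_2(11)$, $M_{11}$ and $M_{12}$ in degrees $11$ and $12$, where $k(P)\le15$; of $A_7$ in degree $15$; of groups with $22\le m\le45$ and $k(P)\le30$; and of groups with $m\ge112$ and $k(P)\le81$.
\item[(F4)] A nonabelian simple subgroup $S$ of $S_m$ has $|\Out S|\le3\log_2m$ \cite[Lemma 7.7]{GMP}. Also $k(GL_e(q))\le q^e$, $k(PSL_e(q))\le2.5q^{e-1}$, and $k(A_m)<p(m)$ for $m\ge4$ (see \cite{FG} and \cite[Section 2]{GG}).
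\end{itemize}

\begin{lem}\label{top}
If $A_m\not\le P$, then
\[
\Phi(T):=\frac1{|T|}\sum_{g,h\in T,\ gh=hg}2^{-\mu(g,h)}<1.
\]
\end{lem}

\begin{proof}
Separating the pair $(1,1)$ gives
\begin{equation}\label{one}
\Phi(T)\le|T|^{-1}+(k(T)-|T|^{-1})2^{-\iota}.
\end{equation}
Further, for any $\delta\ge0$,
\begin{equation}\label{two}
\Phi(T)\le|T|^{-1}+\delta k(T)+\frac32\sum_g\max\{2^{-\ind g}-\delta,0\},
\end{equation}
where $g$ runs over representatives of the nontrivial classes of $T$. Indeed, a nontrivial class contains the first entry of exactly $|T|$ commuting pairs, and the second entry of at most $|T|/2$ pairs $(1,h)$.

\emph{Case 1: $m\le10$.} Let $c_i$ be the number of classes of $T$ of index $i$. As $P$ contains no transposition, \eqref{two} with $\delta=1/16$ gives
\[
\Phi(T)\le|T|^{-1}+(k(T)+\tfrac92c_2+\tfrac32c_3)/16.
\]
The group $P$ lies in one of $AGL_1(5)$, $PGL_2(5)$, $AGL_1(7)$, $PSL_3(2)$, $AGL_3(2)$, $PGL_2(7)$, $AGL_2(3)$, $P\Gamma L_2(8)$, $P\Gamma L_2(9)$. The subgroup $T$ is transitive, except that it may be a group of translations when $m\in\{8,9\}$, or isomorphic to $S_3$ when $m=9$. The class lists of these groups (see \cite{BM}) give the following upper bounds.
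\[
\begin{array}{c|cccccc|cc}
&m=5&6&7&8&9&10&T=AGL_3(2)&T=P\Gamma L_2(9)\\\hline
k(T)&5&7&7&9&11&11&11&13\\
c_2&1&1&1&0&0&0&1&0\\
c_3&2&2&1&1&2&2&0&1
\end{array}
\]
The two groups on the right are excluded from the other columns. We obtain $\Phi(T)<1$, using $|T|\ge60$ when $m=6$, $|T|\ge m$ when $T$ is transitive, and $k(T)\le|T|\le6$ when it is not.

\emph{Case 2: $m\ge11$ and $P$ is affine.} Let $V$ be the socle, of order $m=q^e$ with $q$ prime. Then $\iota\ge j:=m(q-1)/(2q)\ge4$. If $|T|\le14$ we are done by \eqref{one}. Otherwise, by \eqref{two}, it suffices to show that the sum $\Sigma$ of $2^{-\ind g}$ over the nontrivial classes is at most $0.6$.

By Clifford's theorem $V$ is a completely reducible $T$-module. So $V=[V,T]\times C_V(T)$ and $[V,T,T]=[V,T]$, and subnormality gives $[V,T]\le T$. Therefore every class of $T$ is a class of $TV$, and we may assume that $T=V\rtimes L$ with $L$ completely reducible. At most $|C_V(h)|$ classes of $T$ lie over the class of $h\in L$, and exactly one of them consists of elements with a fixed point. An element without fixed points has all cycle lengths divisible by $q$, since the barycentre of any other cycle would be fixed. Its index is thus at least $2j$. Hence
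\[
\Sigma\le k(L)2^{-j}(1+m2^{-j}).
\]
For $m\ne16$ we have $m2^{-j}\le1/2$, so we need only $k(L)\le0.4\cdot2^j$. Lemma \ref{ineq}(1) and (F4) give $k(L)\le q^{e(e+1)/2}$, which is enough unless $m\in\{27,32,64\}$. For $m=27$, (F1) applied to $PGL_3(3)$ gives $k(L)\le2p(13)=202<0.4\cdot2^9$. For $m=32,64$ it gives $k(L)<m$, which is also enough.

Let $m=16$, so that $k(L)\le15$. The transvections in $L$ generate a completely reducible group. This is a direct product of at most two irreducible groups generated by transvections, and by McLaughlin's classification \cite{Mc} each factor has a single class of transvections. So $L$ has $t\le2$ classes of transvections. These have index $4$. The other nonidentity elements of $L$ fix at most $4$ vectors and have index at least $6$. Therefore
\[
256\,\Sigma\le15+(16+7)t+(4+3)(14-t)\le145,
\]
as required. We note for later use that $k(T)\le16+8t+4(14-t)\le80$.

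In the remaining cases $m\ge11$ and the socle is nonabelian. Thus $|T|\ge60$, and by \eqref{one} it is enough that
\begin{equation}\label{crit}
k(T)\le\tfrac{59}{60}\,2^\iota.
\end{equation}
The O'Nan--Scott theorem leaves three possibilities.

\emph{Case 3: $P\le S_r\wr S_l$ in product action, with $m=r^l$, $r\ge5$, $l\ge2$.} Here $\iota\ge r^{l-1}$, and $k(T)\le5^{(rl-1)/3}$ by (F1). This gives \eqref{crit} for $l\ge3$. Let $l=2$. The elements $(\tau,1)$ and $(1,\tau)$, with $\tau$ a transposition, have index $r$. Those in $T$ form at most $r$ classes, because two transpositions with a common point are conjugate in the group they generate. All other nonidentity elements have index at least $2r-2$. By \eqref{two},
\[
\Phi(T)\le\tfrac1{60}+5^{(2r-1)/3}2^{2-2r}+\tfrac32r2^{-r}<1.
\]

\emph{Case 4: $P$ is of diagonal type, with socle $S^l$ and $m=|S|^{l-1}$.} Here $\iota\ge m/4$ and $|P|\le m|S||\Out S|\,l!$. The last number is $14400$ if $m=60$. Otherwise $m\ge168$ and it is at most $m^3l!$. So \eqref{crit} holds.

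\emph{Case 5: $P$ is almost simple.} Suppose first that $T$ is imprimitive. Then so is the socle, and (F2)--(F4) give $\iota\ge\lceil3m/14\rceil$ and $k(T)\le|P:T|k(P)<\frac32m\log_2m$. This implies \eqref{crit} for $m\ge38$. For $m\le37$ the socle is $PSL_2(7)$ with $m\in\{21,28\}$, or $A_6$ with $m=36$ (see \cite[Appendix B]{DM}). Then $k(T)\le13$ and \eqref{crit} holds again.

If $T$ is primitive, we may take $P=T$. If it is $A_r$ or $S_r$ on $s$-subsets, with $s\ge2$, then $\iota\ge\binom{r-2}{s-1}\ge r-2$ and $k(T)\le p(r)\le\frac78\,2^{r-2}$. Otherwise $\iota\ge\lceil3m/14\rceil$. This gives \eqref{crit} if $k(T)<m/2$, and also for the groups of degree at least $15$ in the table of (F3). The groups of degree $11$ and $12$ in that table have minimal degree $8$, so $\iota\ge4$ and \eqref{crit} holds.

It remains to consider $PSL_e(q)\le T\le P\Gamma L_e(q)$ on projective points. Now $\iota\ge\lceil m/4\rceil$, and $k(T)\le7.5\,m\log_2m$ by (F4). This suffices for $m\ge41$. In the ranges $m\le15$, $16\le m\le24$ and $25\le m\le40$ we have $k(T)\le15$, $25$ and $100$ respectively (see \cite{ATLAS}; the groups $PSL_2(q)$ and $PGL_2(q)$ have at most $q+2$ classes). In the same ranges $\iota\ge4$, $5$ and $7$, where for $m=12$ we use the sharp $3$-transitivity of $PGL_2(11)$. This proves \eqref{crit}.
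\end{proof}

\begin{lem}\label{extra}
\begin{enumerate}
\item If $m\le10$ or $m$ is prime, and $k(T)=p(m)$, then $T$ is $S_m$ or $A_3$.
\item If $m$ is sufficiently large and $A_m\not\le P$, then $k(T)2^{-\iota}\le2^{-\sqrt m/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A_m\le P$ use (F4), and otherwise for $m\le10$ use Case 1 above. Let $m\ge11$ be prime and $A_m\not\le P$. Either $T\le AGL_1(m)$ and $k(T)\le m$, or Case 5 gives $k(T)\le30$ for $m\le23$ and $k(T)\le7.5\,m\log_2m$ for $m>23$. All these bounds are below $p(m)$.

(2) If $P$ is not large, then $\iota\ge3m/14$ and $k(T)\le p(m)$. If it is large, then $m=\binom rs^l\ge r^2/4$ and $\iota\ge\binom{r-2}{s-1}\binom rs^{l-1}\ge m/r\ge\sqrt m/2$. Since $T\cap A_r^l$ is a product of some of the factors, $k(T)\le p(r)^l2^ll!=\exp(O(m^{1/4}\log m))$.
\end{proof}

\begin{lem}\label{twist}
For all $\ell$ we have $w_\ell(P)\le2$ if $m=2$, and $w_\ell(P)\le4$ if $m=3$. If $m\ge4$, then
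\begin{enumerate}
\item $w_\ell(P)<3^{1-\ell}p(m)^\ell$ for all $\ell\ge2$; and
\item $3\cdot2^mw_2(P)<\max\{2^m,p(2m)\}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\le P^\ell$ and $x$ be as in the definition of $w_\ell(P)$, and let $H$ be the first projection of $N$. For $u\in Nx$ the group $C_N(u)$ embeds in $H$, so $k(N,x)\le|H|$.

We also have $k(N,x)\le\kappa(P)$, where $\kappa(P)$ is the product of the class numbers of the factors in a chief series of $P$. To see this, intersect $N$ with the $\ell$-th direct powers of the terms of the series. By Lemma \ref{pairs}(3) it suffices to consider a subgroup of $E^\ell$ with subnormal projections, where $E$ is a chief factor, and to show that a class invariant under a cyclic permutation of the coordinates, twisted by automorphisms, is determined by its first projection. This is clear if $E$ is abelian. Otherwise the subgroup is a direct product of nonabelian simple groups, and each orbit on these factors contains one which projects nontrivially to the first coordinate. The claim follows.

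The case $m=2$ is now clear. Let $m=3$ and $U=N\cap A_3^\ell$. There are at most two orbits of $N/U$ on $Nx/U$, and $U$ has at most three orbits on each coset $Uu\subseteq Nx$. If there are two orbits of $N/U$, then $N$ has an element $z$ which is odd in every coordinate. This element inverts $U$ and normalizes $Uu$. It acts on the set of $U$-orbits on $Uu$, identified with $U/[U,u]$, by a map $v\mapsto v^{-1}v_0$, and so it has at most two orbits there. Thus $k(N,x)\le4$.

We prove (1). Suppose that the socle $R=S^l$ is nonabelian. Then $\kappa(P)\le|P:R|\,p(m)$ by (F1), so it suffices that $|P:R|<p(m)/3$. For $m\le8$ we have $|P:R|\le2$. For $m\ge9$ the inequality follows from $|P:R|\le(3\log_2m)^ll!$ and $m\ge5^l$.

Suppose that $P$ is affine. We have $|AGL_e(q)|<p(m)^2/3$ unless $m=q^e$ is one of $4,5,8,9,16,32,64$. For $m=8,9,16,32,64$ the proof of Lemma \ref{top} gives $w_1(P)\le11,11,80,32\cdot31,64\cdot63$ respectively, so $w_2(P)\le w_1(P)^2<p(m)^2/3$. In these degrees also $\kappa(P)<p(m)^3/9$, since $\kappa(P)\le168$ for $m=8$ and $\kappa(P)\le|AGL_e(q)|$ in general. This deals with $\ell\ge3$.

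For $m=4,5$ we use cycle types. An element of an $x$-invariant class of $N$ has the same cycle type in all coordinates. Let $M_i$ be the $i$-th projection of the subgroup of $N$ which is trivial in the first $i-1$ coordinates. Once the first $i-1$ coordinates of a class representative are chosen, the $i$-th lies in a given coset of $M_i$ and matters only up to $M_i$-conjugacy.

Let $m=5$. As $|H|\le20<7^3/9$ and $10<7^2/3$, we may assume that $\ell=2$ and $H=AGL_1(5)$. The five classes of $H$, of elements of orders $1,5,2,4,4$, leave at most $1,4,1,2,2$ choices for the second coordinate. So $k(N,x)\le10$.

Let $m=4$. Factoring out the normal four-group $V_4$ and using the case $m=3$ gives $k(N,x)\le16$, which suffices for $\ell\ge4$. We may assume that $H$ is $A_4$ or $S_4$, so that $M_i\in\{1,V_4,A_4,S_4\}$. The elements of a given cycle type in a coset of $M_i$ form at most one $M_i$-orbit, with two exceptions. There may be three orbits of double transpositions if $M_i=V_4$, and two orbits of $3$-cycles if $M_i=A_4$. Hence $k(N,x)$ is at most $3+3^\alpha+2^\beta$ or $1+3^\alpha+2^{\beta+1}$, where $\alpha+\beta\le\ell-1$. This is at most $7<5^2/3$ for $\ell=2$, and at most $13<5^3/9$ for $\ell=3$.

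Part (2) follows from (1) if $m=4,5$, where $2^mp(m)^2\le p(2m)^2$, and if $m\ge15$, where $p(m)^2\le2^m$. For the other degrees the bounds $w_2(P)\le\kappa(P)$ and $w_2(P)\le w_1(P)^2$ give the first row below, and the second row is sufficient for (2).
\[
\begin{array}{c|cccccc}
m&6&7&8&9&10&11,\dots,14\\\hline
w_2(P)\le&22&42&64&121&168&270\\
\text{sufficient}&30&47&85&170&341&682
\end{array}
\]
Here we used that a nonabelian socle has index at most $2$, except for index at most $3$ when $m=9$ and at most $4$ when $m=10$. For $m=8$ we used $\kappa(AGL_3(2))=48$, and $w_1(P)=8$ for solvable $P$.
\end{proof}

\section{Transitive groups}\label{sectiontransitive}

The aim of this section is the following theorem. It replaces the product over the whole chain in \cite[Theorem 4.1]{GM} by a maximum over its first two terms.

\begin{thm}\label{chain}
Let $G$ be transitive of degree $n\ge2$. Let $H_0<H_1<\dots<H_t=G$ be an unrefinable chain of subgroups starting at a point stabilizer, and put $d_i=|H_i:H_0|$. Then every subnormal subgroup of $G$ has at most
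\[
\max_{1\le i\le\min\{2,t\}}p(d_i)^{n/d_i}
\]
conjugacy classes.
\end{thm}

Call a permutation group $X$ \emph{$K$-good} if $w_1(X)\le K$ and $w_\ell(X)<3^{1-\ell}K^\ell$ for all $\ell\ge2$. By (F1) and Lemma \ref{twist}, a primitive group of degree $a\ge4$ is $p(a)$-good.

In the next three lemmas $P$ is primitive of degree $m\ge2$, and $Y\le X\wr P$ is admissible and projects onto $P$. We let $N$ be a subnormal subgroup of $Y$ and $T$ its image in $P$. Note that $k(N)\le w_1(X)^m$ if $T=1$.

\begin{lem}\label{step}
Suppose that $m\ge4$, $w_1(X)\le K$, and $w_\ell(X)\le4(K/3)^\ell$ for all $\ell\ge2$. If $T\ne1$, then $k(N)<K^m$.
\end{lem}

\begin{proof}
Put $r_1=1$ and $r_\ell=4/3^\ell$ for $\ell\ge2$, and let $r(g)$ be the product of the $r_\ell$ over the cycles of $g$. Since $r_\ell\le2^{1-\ell}$, the case $A_m\not\le P$ follows from \eqref{basic} and Lemma \ref{top}.

Let $T=S_m$. Let $u_j$ be the average of $r$ over $S_j$, and let $v_s$ be the sum of $r$ over the cycle types of degree $s$ without fixed points, with $u_0=v_0=1$. Apply Lemma \ref{count}(1) with the partition into the support and the fixed points of $g$. The centralizer of $g$ induces the full symmetric group on the fixed points, so
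\[
k(N)/K^m\le\sum_{s=0}^mv_su_{m-s}.
\]
Deleting a point from its cycle does not decrease $r$, so the sequence $u_j$ is nonincreasing. The recurrence $ju_j=\sum_{\ell=1}^jr_\ell u_{j-\ell}$ gives
\[
u_1=1,\quad u_2<0.723,\quad u_3<0.439,\quad u_4<0.240,\quad u_5<0.122,\quad u_6<0.059.
\]
Also $(v_1,\dots,v_5)=(0,\frac49,\frac4{27},\frac{20}{81},\frac{20}{243})$ and $\sum_sv_s=\prod_{\ell\ge2}(1-r_\ell)^{-1}<2.3$. The bound for $k(N)/K^m$ is therefore below $0.96$ for $m=4$ and below $0.76$ for $m=5$. For $m\ge6$ it is at most $u_6+v_2u_4+v_3u_3+\sum_{s\ge4}v_s<0.94$.

Let $T=A_m$ with $m\ge5$. By Lemma \ref{count}(1), $k(N)/K^m$ is at most the average of $r$ over $T$ plus the sum of $r$ over the nontrivial classes of $T$. The average is at most $2u_5<0.25$. The nontrivial even cycle types contribute at most
\[
\frac12\prod_{\ell\ge2}(1-r_\ell)^{-1}+\frac12\prod_{\ell\ge2}(1+(-1)^\ell r_\ell)^{-1}-1<0.65,
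\]
because $(1+r_{2i})(1-r_{2i+1})>1$. A type which splits into two classes has distinct odd parts, one of them at least $5$. These types contribute a further amount of at most $(1+r_3)(\prod_{\ell\ge5}(1+r_\ell)-1)<0.03$. The total is less than $1$.

Finally let $m=4$ and $T\le A_4$. Then $|T|\in\{2,4,12\}$, $k(T)\le\min\{|T|,4\}$, and $k(N)/K^m\le|T|^{-1}+\frac{16}{81}(k(T)-|T|^{-1})<1$.
\end{proof}

\begin{lem}\label{lift}
If $X$ is $K$-good, then $Y$ is $K^m$-good. Moreover $k(N)<K^m$ if $T\ne1$.
\end{lem}

\begin{proof}
For $m\ge4$ the second assertion follows from Lemma \ref{step}. For $T=S_2$, $A_3$, $S_3$, Lemma \ref{count}(1) bounds $k(N)$ by
\begin{equation}\label{small}
\frac{w_1^2+3w_2}2,\qquad\frac{w_1^3+8w_3}3,\qquad\frac{w_1^3+9w_1w_2+8w_3}6
\end{equation}
respectively, where $w_i=w_i(X)$. Each of these is less than $K^m$. Hence $w_1(Y)\le K^m$.

Let $\ell\ge2$. A permutation $g$ as in Lemma \ref{count}(2) has index at least $(\ell-1)m$, so $w_\ell(Y)<w_\ell(P)3^{-(\ell-1)m}K^{\ell m}$. Lemma \ref{twist} and the inequality $p(m)\le3^{m/2}$ give $w_\ell(P)\le3^{(\ell-1)(m-1)}$, which completes the proof.
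\end{proof}

Blocks of size $2$ or $3$ have to be treated together with the next level.

\begin{lem}\label{base}
Let $X$ be transitive of degree $a\in\{2,3\}$, and put $K=\max\{a^m,p(am)\}$. Then $Y$ is $K$-good. Moreover $k(N)<K$ if $T\ne1$, unless $a=m=2$.
\end{lem}

\begin{proof}
By Lemmas \ref{count}(2) and \ref{twist}, $w_\ell(Y)$ is at most $2^mw_\ell(P)$ if $a=2$, and at most $4^mw_\ell(P)$ if $a=3$. For $(a,m)=(2,2),(2,3),(3,2),(3,3)$ this gives the bounds $8,32,32,256$. These are less than $K^2/3$, as $K=5,11,11,30$. For $m\ge4$ the required bound on $w_\ell(Y)$, $\ell\ge2$, follows from Lemma \ref{twist}(2) if $a=\ell=2$. Otherwise it follows from Lemma \ref{twist}(1) and $p(m)<(3/2)^m$.

It remains to bound $k(N)$ when $T\ne1$. Let $a=3$. If $m\ge4$, then $k(N)<3^m$ by Lemma \ref{step}. If $m=2$ or $3$, then \eqref{small} gives $k(N)\le10$ or $k(N)\le27$ respectively.

Let $a=2$, so that \eqref{basic} applies with $2$ in place of both $K$ and $Q$. It gives $k(N)<2^m$ if $A_m\not\le P$, by Lemma \ref{top}. It gives $k(N)\le5$ if $m=2$, and $k(N)\le19<p(8)$ if $m=4$ and $T\le V_4$. So assume that $m\ge3$ and $A_m\le T$. We claim that
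\[
k(N)\le\sum_{i=0}^mp(i)p(m-i).
\]
The right side is the number of partitions of $2m$ with empty $2$-core, and this is less than $p(2m)$ for $m\ge3$.

The $T$-module $B=N\cap C_2^m$ has order at most $2$, or consists of the vectors of even weight, or is all of $C_2^m$. In the first case $k(N)\le2p(m)$. In the other two cases the characters of $B$ correspond to the subsets of $\{1,\dots,m\}$, taken up to complementation in the second case. The stabilizer in $T$ of an $i$-subset has at most $p(i)p(m-i)$ classes, by Lemma \ref{ineq}(2). Now Lemma \ref{ineq}(3) proves the claim, except in the second case with $m=2j$. There it gives $k(N)\le\sum_{i<j}p(i)p(m-i)+2p(j)^2$. This also suffices, because $p(j)\le\sum_{i<j}p(i)$ and hence $p(j)^2\le\sum_{i<j}p(i)p(m-i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Let $X_i$ be the group induced by $H_i$ on the corresponding block of size $d_i$. Then $X_1$ is primitive and $X_t=G$. For $i\ge2$, $X_i$ is an admissible subgroup of $X_{i-1}\wr P_i$ which projects onto a primitive group $P_i$ of degree $d_i/d_{i-1}$. The case $t=1$ is (F1), so let $t\ge2$. If $d_1\ge4$, then $X_1$ is $p(d_1)$-good. If $d_1\le3$, then $X_2$ is $\max\{p(d_1)^{d_2/d_1},p(d_2)\}$-good by Lemma \ref{base}. In both cases we apply Lemma \ref{lift} to the remaining steps.
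\end{proof}

\begin{cor}\label{young}
Every subgroup $G$ of $S_n$ normalizes a Young subgroup $W$ of $S_n$ with $k(G)\le k(W)$.
\end{cor}

\begin{proof}
Take the kernels of $G$ on its orbits in succession. Each factor of the resulting series is a normal subgroup of the group induced by $G$ on an orbit. By Theorem \ref{chain}, this orbit has a $G$-invariant partition whose Young subgroup has at least as many classes as the factor. Combine these partitions and use Lemma \ref{ineq}(2).
\end{proof}

\begin{lem}\label{equal}
Let $X$ be transitive of degree $d$, where $d\in\{4,6,9\}$ or $d$ is prime. If $N\unlhd X$ and $k(N)=p(d)$, then $N$ is standard.
\end{lem}

\begin{proof}
If $X$ is primitive, use Lemma \ref{extra}(1). Suppose that it is not. If $d=4$, then $N\le D_8$ and so $N=D_8$. If $d=6$ or $9$, then $a^m<p(d)$ in Lemma \ref{base}, and that lemma gives $k(N)<p(d)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

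The bound $k(G)\le f(n)$ follows from Corollary \ref{young}, and the groups in the statement attain it. We assume that $k(G)=f(n)$, with $n\ge2$, and determine $G$ by induction on $n$.

Let $G$ be transitive. If $n\le7$, then $G$ is standard by Lemma \ref{equal}. Suppose that $n\ge8$. By Theorem \ref{chain}, the partition of $n$ into parts equal to $d_i$ is optimal for some $i\le2$. Hence $d_i=4$. The group $X_i$ in the proof of that theorem is $5$-good, and $i<t$. Lemma \ref{lift} now gives $k(G)<5^{n/4}$, a contradiction.

Let $G$ have an orbit $\Delta$ of length $r<n$, and let $N$ be the kernel of the action on $\Delta$. Then
\[
f(n)=k(G)\le k(G^\Delta)k(N)\le f(r)f(n-r)\le f(n).
\]
By induction $G^\Delta$ is standard, and $N$ is a direct product of standard groups on its orbits outside $\Delta$. The lengths of these orbits together with $r$ form an optimal partition, so none of them is $1$. By Lemma \ref{ineq}(2), $G$ fixes every class of $N$. It therefore preserves each of these orbits, normalizes the factor acting on it, and fixes the classes of that factor. Now $S_d$ and $D_8$ are self-normalizing in their symmetric groups, while a transposition moves classes of $A_3$. So $G$ and $N$ induce the same group outside $\Delta$, and $G=G^\Delta\times N$. \qed

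\section{Proof of Theorem \ref{trans}}

For $T\le S_m$, the description of the characters of a wreath product and the orbit-counting lemma give the well-known formula
\begin{equation}\label{wreath}
k(X\wr T)=\frac1{|T|}\sum_{gh=hg}k(X)^{o(g,h)},
\end{equation}
where $o(g,h)$ is the number of orbits of $\langle g,h\rangle$.

Put $K=p(d)$. If $n$ is prime, then $m=1$ and the theorem follows from (F1) and Lemma \ref{equal}. So let $n$ be large and composite. Then $d\le\sqrt n\le m$. For $X$ standard of degree $d$ and $R$ regular, \eqref{wreath} is the sum in the theorem, and it lies between $K^m/m$ and $K^m/m+mK^{m/2}$. It remains to show that a transitive group $G$ with
\begin{equation}\label{assume}
k(G)\ge K^m/m
\end{equation}
has this form. All constants below are absolute.

For every divisor $e\ne d$ of $n$, Lemma \ref{phi} gives $p(e)^{n/e}\le K^m\exp(-cn^{1/4})<K^m/m$. So $d$ is $d_1$ or $d_2$ in Theorem \ref{chain}. We renumber the chain of block systems from this point on. The blocks of level $j$ have size $dm_j$, where $1=m_0<m_1<\dots<m_t=m$. Let $X_j$ be the group induced on such a block by its stabilizer, and let $B_j$ be the kernel of $G$ on the set of these blocks. For $j\ge1$ let $P_j$ be the primitive group induced by $X_j$ on its blocks of level $j-1$. We need three facts.

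\begin{itemize}
\item[(a)] $w_\ell(X_j)\le2^{1-\ell}K^{\ell m_j}$ for all $j\ge0$ and $\ell\ge1$.
\item[(b)] For $j\ge1$, a subnormal subgroup of $X_j$ with nontrivial image in $P_j$ has fewer than $K^{m_j}$ classes.
\item[(c)] There is a constant $C>1$ such that $w_\ell(X_j)\le50^{1-\ell}K^{\ell m_j}$ for all $\ell\ge1$ whenever $m_j\ge C$.
\end{itemize}

If $d\ge4$, then $X_0$ is primitive or $d\in\{4,6,9\}$, and in both cases $X_0$ is $K$-good. If $d\le3$, then (a) holds for $X_0$ by Lemma \ref{twist}. In this case the choice of $d$ gives $p(dm_1)<K^{m_1}$ and $dm_1\ne4$, so Lemma \ref{base} shows that $X_1$ is $K^{m_1}$-good and satisfies (b). Lemma \ref{lift} now gives (a) and (b) in general.

For (c), put $(Q,\rho)=(9/4,5^{1/4})$ if $d\ge3$, and $(Q,\rho)=(2,p(17)^{1/17})$ if $d=2$. In both cases $\rho^2<Q$ and $w_\ell(X_0)\le Q^{1-\ell}K^\ell$. If $d=2$, all prime divisors of $m$ are at least $17$. So by Theorem \ref{chain}, the group $Z$ induced by $X_j$ on its blocks of level $0$ has $w_1(Z)\le\rho^{m_j}$. For $\ell\ge2$, Lemma \ref{count}(2) gives
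\[
w_\ell(X_j)\le\rho^{\ell m_j}Q^{-(\ell-1)m_j}K^{\ell m_j}\le(\rho^2/Q)^{(\ell-1)m_j}K^{\ell m_j},
\]
and (c) follows.

Let $i$ be minimal with $m_i\ge C$. Note that $i$ is bounded.

\emph{Step 1: $\log|G:B_i|=O((\log m)^2)$.} Let $T=G/B_i$, a transitive group of degree $m'=m/m_i$. We have $m'-o(g,h)\le\ind g+\ind h\le2\mu(g,h)$. By \eqref{wreath} and Theorem \ref{main},
\[
\frac1{|T|}\sum_{gh=hg}25^{-\mu(g,h)}\le5^{-m'}k(S_4\wr T)\le1.
\]
Put $s=\lceil\log_2(2m)\rceil$. At most $m^{2s}$ elements of $T$ have index at most $s$. Hence \eqref{assume}, \eqref{basic} and (c) give
\[
\frac1m\le\frac1{|T|}\sum_{gh=hg}50^{-\mu(g,h)}\le\frac{m^{4s}}{|T|}+2^{-s}.
\]
Thus $|T|\le2m^{4s+1}$.

\emph{Step 2: $\log|G:B_0|\le(\log m)^{O(1)}$.} Let $1\le j\le i$ and $L=\log(m|G:B_j|)$. As $i$ is bounded, it is enough to show that $\log|B_j:B_{j-1}|=O(L^5)$. By \eqref{assume} and Lemma \ref{ineq}(1),
\begin{equation}\label{lower}
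k(B_j)\ge e^{-L}K^m.
\end{equation}
Let $b$ be the degree of $P_j$, and let $b_0$ be a sufficiently large constant.

Suppose that $b\ge b_0$. The group $A=B_j/B_{j-1}$ is a subgroup of a direct power of $P_j$. Let $N_\nu$ be the $\nu$-th projection of the subgroup of $A$ which is trivial in the earlier coordinates. These groups are subnormal in $P_j$, and $|A|=\prod_\nu|N_\nu|$. For a subnormal subgroup $N$ of $P_j$ put
\[
\psi(N)=\max_{x,y}\frac1{|N|}\sum_{u\in Nx,\ v\in Ny,\ uv=vu}2^{-\mu(u,v)},
\]
where $x,y$ run over the normalizer of $N$ in $P_j$. Apply Lemma \ref{count}(1) and (a) to $B_j$, taking the blocks of level $j-1$ as cells and the blocks of level $j$ as the sets $I$. Summing over one coordinate of $(g,h)$ at a time, starting with the last, we get
\[
e^{-L}\le\frac1{|A|}\sum_{gh=hg}\prod_\nu2^{-\mu(g_\nu,h_\nu)}\le\prod_\nu\psi(N_\nu).
\]
Clearly $\psi(1)\le1$. We claim that $\psi(N)\le|N|^{-1}+2^{-\sqrt b/3}\le3/4$ for $N\ne1$. The sum defining $\psi(N)$ has at most $|N|k(N)$ terms, by Lemma \ref{pairs}(1). So the claim follows from Lemma \ref{extra}(2) if $A_b\not\le P_j$. Otherwise $A_b\le N$, and splitting the sum at $\mu=b/5$ gives the stronger bound $\psi(N)\le2b^{4b/5}/b!+p(b)2^{-b/5}$.

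It follows that only $O(L)$ of the $N_\nu$ are nontrivial, and that each has $\psi(N_\nu)\ge e^{-L}$. The latter forces $|N_\nu|\le2e^L$ or $b=O(L^2)$. In both cases $\log|N_\nu|=O(L^4)$, and so $\log|A|=O(L^5)$.

Suppose that $b<b_0$. Since $b$ divides $n$, we have $d\le\max\{13,b_0\}$. Also $m_j<Cb_0$, so $|X_j|$ and $K^{m_j}$ are bounded. Start with $N=B_j$. As long as $N\not\le B_{j-1}$, choose a block of level $j$ in which $N$ moves a block of level $j-1$, and replace $N$ by its pointwise stabilizer of the chosen block. Say this stops after $s$ steps. By (b), each step gives a factor group with at most $K^{m_j}-1$ classes, and each remaining block contributes a factor at most $K^{m_j}$ to $k(B_j)$. So \eqref{lower} gives $e^{-L}\le(1-K^{-m_j})^s$. Thus $s=O(L)$ and $\log|B_j:B_{j-1}|\le s\log|X_j|=O(L)$.

\emph{Step 3: the structure of $G$.} Let $R=G/B_0$, a transitive group of degree $m$. It has a base of size at most $\log_2|R|$. Every translate of this base meets the support of any nonidentity element, so by averaging such an element moves at least $m/\log_2|R|$ points. By \eqref{basic}, with the term of the pair $(1,1)$ kept exact as in Lemma \ref{pairs}(2), and by Step 2,
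\[
k(G)\le\frac{k(B_0)}{|R|}+|R|\,2^{-m/(2\log_2|R|)}K^m\le\frac{k(B_0)}{|R|}+e^{-m^{2/3}}K^m.
\]
Now $k(B_0)\le K^m$, and $m$ divides $|R|$. So \eqref{assume} forces $|R|=m$, that is, $R$ is regular. Since $K<e^{3\sqrt m}$, it also forces
\begin{equation}\label{last}
k(B_0)\ge(1-me^{-m^{2/3}})K^m>(K-1)K^{m-1}.
\end{equation}

As $R$ is regular, $B_0$ induces $X_0$ on a block $\Delta$ of level $0$. Let $M\unlhd X_0$ be the subgroup of $B_0$ fixing all points outside $\Delta$. The group $B_0/M$ is admissible in $X_0^{m-1}$, so it has at most $K^{m-1}$ classes. By \eqref{last} we get $k(M)=K$, and $M$ is standard by Lemma \ref{equal}.

If $M\ne X_0$, then $M=A_3$ and $X_0=S_3$. In that case $B_0$ has two orbits on $\mathrm{Irr}(M)$, and their stabilizers are normal in $B_0$. Lemma \ref{ineq}(3) then gives $k(B_0)\le2\cdot3^{m-1}$, contrary to \eqref{last}. So $M=X_0$. By transitivity $B_0=X_0^m$, and $G=X_0\wr R$ with $X_0$ standard. \qed

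\end{document}
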